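# The Borel pointwise Abért–Weiss theorem holds for all amenable groups and fails for free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernshteyn proved a purely Borel pointwise version of the Abért–Weiss theorem for groups of subexponential growth, and asked whether a weaker form of it holds for all groups. We prove the full theorem, with arbitrary large averaging sets, for every countably infinite amenable group. We show that it fails for every group containing a nonabelian free subgroup. Bernshteyn's question has a negative answer for nonabelian free groups, and a positive answer for all groups with an infinite amenable normal subgroup. The positive results rest on a new Borel local lemma that assumes uniform amenability but no bound on growth or on asymptotic separation index.

## 1. Introduction

Let $\Gamma$ be a countably infinite group. It acts on each product $A^\Gamma$ by $(\gamma\cdot c)(\delta)=c(\delta\gamma)$. Let $\lambda$ be the product Lebesgue measure on $\Omega=[0,1]^\Gamma$, and write $[m]=\{1,\dots,m\}$.

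Given an action $\Gamma\curvearrowright X$ and a map $g:X\to K$, define the equivariant map $\pi_g:X\to K^\Gamma$ by $\pi_g(x)(\gamma)=g(\gamma x)$. For finite nonempty $D\subset\Gamma$, put
$$\mathbb M_D\pi_g(x)=\frac1{|D|}\sum_{\delta\in D}\operatorname{Dirac}\big(\pi_g(\delta x)\big)\in\operatorname{Prob}(K^\Gamma).$$

A *target* is a triple $(K,f,U)$, where $K$ is a compact metric space, $f:\Omega\to K$ is Borel, and $U$ is a weak-$*$ open neighborhood of $(\pi_f)_*\lambda$. An action is *$(S,D)$-free* if, for every $x$, the map $\gamma\mapsto\gamma x$ is injective on $S$ and on $D$.

Abért and Weiss [AW] proved that, for every target, every free measure-preserving action on a standard probability space $(X,\mu)$ admits a Borel $g$ with $(\pi_g)_*\mu\in U$. The pointwise problem asks for a Borel $g:X\to K$ with
$$\mathbb M_D\pi_g(x)\in U.\tag{$*$}$$

### Previous results

Bernshteyn [B1] showed that for every target there are $C$ and a finite $S\subset\Gamma$ such that the following hold whenever $|D|\ge C$ and the action is Borel and $(S,D)$-free.

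- For any probability measure on $X$, one can achieve $(*)$ off a set of arbitrarily small measure [B1, Theorem 2.11]. The later local lemma of [B2] makes the exceptional set null, or meager.
- One can achieve $(*)$ for **all** $x$ if the action is uniformly subexponential [B1, Theorem 2.14]. This uses the Borel local lemma of Csóka, Grabowski, Máthé, Pikhurko and Tyros [CGMPT].

Two later Borel local lemmas can be substituted into the proof of the second result.

- The lemma of Bernshteyn and Weilacher [BW] covers actions whose Schreier graphs have bounded asymptotic separation index. By Conley, Jackson, Marks, Seward and Tucker-Drob [CJMST], these include the free actions of polycyclic groups, of the lamplighter group, and of finitely generated solvable linear groups over $\mathbb Q$. Finiteness of this index is not known for general amenable groups.
- The lemma of Bernshteyn and Yu [BY] requires the dependency graph to have exponential growth rate $O(|D|/\log|D|)$. For free actions this fails, for example, when $1\in D$ and $D\setminus\{1\}$ freely generates a free semigroup.

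Problem 8.3 of [B1] asks whether every target admits *some* finite nonempty $D$ such that, in every free Borel action, a Borel $g$ satisfies $(*)$ for all $x$. To my knowledge this problem has remained open.

### New results

Let $N$ be a subgroup of $\Gamma$. Call a Borel action $\Gamma\curvearrowright X$ *u-amenable along $N$* if, for every finite $T\subset N$ and $\eta>0$, there are probability measures $\Phi_x$ on the orbits $\Gamma x$, with $(x,z)\mapsto\Phi_x(z)$ Borel, such that
$$\|\Phi_{\gamma x}-\Phi_x\|_1\le\eta\qquad(x\in X,\ \gamma\in T).$$
This is a version of the uniform amenability conditions of Elek–Timár [ET1] and Naryshkin–Vaccaro [NV]. It is automatic when $N$ is amenable. It also holds, with $N=\Gamma$, under subexponential growth or finite asymptotic separation index (Lemma 2.1).

**Theorem A.** *For every target $(K,f,U)$ there are $C>0$ and a finite $S\subset\Gamma$ with the following property. Let $N$ be a normal subgroup of $\Gamma$, and let $D\subset N$ be finite with $|D|\ge C$. Let $\Gamma\curvearrowright X$ be an $(S,D)$-free Borel action that is u-amenable along $N$. Then there is a Borel map $g:X\to K$ such that*
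$$\mathbb M_D\pi_g(x)\in U\qquad\text{for all }x\in X.$$
*If $N$ is amenable, $X$ is compact, metrizable and zero-dimensional, and the action is free and continuous, then $g$ can be chosen continuous.*

Taking $N=\Gamma$, **Theorem 2.14 of [B1] holds for every amenable group, with no growth hypothesis.** The set $D$ need not be a Følner set. Proposition 5.1 gives a polynomial rate of equidistribution.

For the negative result, let $\mathbb F$ be a countable free group whose basis contains distinct elements $a,b$. Put
$$S_M=\{\,b^iab^j,\ a^{-1}b^ia^{-1}b^j:\ i,j\in[M]\,\}.$$

**Theorem B.** *Let $X$ be the free part of the shift $\mathbb F\curvearrowright\mathbb N^{\mathbb F}$, and let $g:X\to\{0,1\}$ be Borel. There is $\iota\in\{0,1\}$ such that, for every $M\ge1$ and every finite nonempty $D\subset\mathbb F$, some $s\in S_M$ and $y\in X$ satisfy*
$$|\{\delta\in D:\ g(s\delta y)=\iota\}|\ge(1-2/M)|D|.$$

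The essential point is that $S_M$ does not depend on $D$.

**Corollary.**

1. *Problem 8.3 of [B1] has a negative answer for every countable nonabelian free group. It has a positive answer for every countable group with an infinite amenable normal subgroup.*
2. *Consider the assertion that, for every target, every sufficiently large finite $D$ and every free Borel action of $\Gamma$, some Borel $g$ satisfies $(*)$ for all $x$. It is true if $\Gamma$ is amenable, and false if $\Gamma$ contains a nonabelian free group. In particular, for linear groups it is equivalent to amenability.*

I do not decide the assertion in (2) for nonamenable groups without nonabelian free subgroups.

### The local lemma

A *Borel $(n,r)$-hypergraph* consists of standard Borel spaces $V$ and $E$ and a Borel set of *incidences* $(v,e)\in V\times E$, written $v\in e$. Each edge has between $1$ and $n$ vertices, and each vertex lies in at most $r$ edges. Different edges may have the same vertex set.

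The hypergraph is *u-amenable* if for every $\eta>0$ there are

- a countable Borel equivalence relation $R$ on $V$ such that each edge lies in one class, and
- a Borel family of probability measures $\Phi_v$ on the classes $[v]_R$ such that $\|\Phi_u-\Phi_v\|_1\le\eta$ whenever $u,v$ lie in a common edge.

**Theorem C.** *Let $(V,E)$ be a u-amenable Borel $(n,r)$-hypergraph, with $n,r\ge1$. Let $B_e\subset\{\pm1\}^e$ depend on $e$ in a Borel way. Suppose that, for the uniform measure,*
$$\mathbb P[B_e]\le\exp\Big(-30\big(n\log_2(4nr)\big)^{6/7}\Big)\qquad(e\in E).$$
*Then there is a Borel $h:V\to\{\pm1\}$ with $h|_e\notin B_e$ for every $e$.*

The probability bound is more restrictive than in the classical local lemma. It does hold, for large $n$, when the probabilities are exponentially small in $n$ and $r$ is polynomial in $n$. Amenability cannot be omitted: sinkless orientation of an $n$-regular graph has $r=2$ and probabilities $2^{-n}$, but may have no Borel solution [M, T].

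### Method and credit

The method of conditional probabilities works in the Borel setting if there is a Borel partition into finite sets such that each edge meets few parts. This is the approach of [BW], related to that of Fischer and Ghaffari [FG].

We construct instead a short list of partitions such that, in every edge, most vertices share their part with many other vertices of that edge in most of the partitions. Each partition then casts one vote for the value at each vertex. The few uncontrolled votes do little harm, because majority resists small coalitions, as in the collective coin flipping of Ben-Or and Linial [BL].

The list is built by multiplicative reweighting (compare [LW]). To build each partition we exhaust favorable finite configurations and apply amenability to what remains. This plan was suggested by the three-to-two lemma of Glasner and Liu [GL] and its Borel form due to Elek and Timár [ET2].

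Theorem B uses Marks's determinacy method [M], including his idea of using cycles to handle non-free points.

## 2. Preliminaries

We use the Lusin–Novikov theorem [K, 18.10] for routine Borel choices, together with the following facts.

**(F1)** Let $R$ be a countable Borel equivalence relation. Every Borel family of nonempty finite subsets of $R$-classes has a Borel maximal pairwise disjoint subfamily [KM, Lemma 7.3].

**(F2)** A locally finite Borel graph has a Borel proper coloring with countably many colors. If its degrees are at most $d$, then $d+1$ colors suffice [KST, §4].

**(F3)** Consider finitely many events, each determined by a set of variables from a finite independent family. Suppose each event has probability at most $1/(4d)$ and shares variables with at most $d$ events, itself included. Then some outcome avoids all the events. This is a case of the Lovász Local Lemma [AS, Corollary 5.1.2].

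**(F4)** Games with Borel payoff, on an arbitrary discrete set of moves, are determined (Martin; see [K, 20.5]).

For finite symmetric $T\subset\Gamma$, let $G_T$ be the Schreier graph joining $x$ to $\gamma x$ for $\gamma\in T$. It has *asymptotic separation index at most $s$* if, for every $L$, there is a Borel partition $X=X_0\sqcup\dots\sqcup X_s$ in which each $X_i$ has finite $L$-components. These are the components obtained by joining points of $X_i$ at $G_T$-distance at most $L$.

**Lemma 2.1.** *A Borel action is u-amenable along $N$ in each of these cases:*

1. *$N$ is amenable.*
2. *$N=\Gamma$ and every component of every $G_T$ has subexponential growth.*
3. *$N=\Gamma$ and every $G_T$ has finite asymptotic separation index.*

*Proof.* We may assume that $T$ is symmetric.

(1) Choose a finite nonempty $W\subset N$ with $|W\gamma\triangle W|\le\eta|W|$ for all $\gamma\in T$. Let $\Phi_x$ be the image of the uniform measure on $W$ under $\gamma\mapsto\gamma x$.

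(2) Fix $0<\theta<1$. Let $\Phi_x(z)$ be proportional to $\theta^{\operatorname{dist}(x,z)}$ on the $G_T$-component of $x$. The normalizing sum is finite by subexponential growth. For adjacent $x,y$ we have $\Phi_y\ge\theta^2\Phi_x$, so $\|\Phi_x-\Phi_y\|_1\le2(1-\theta^2)$. Take $\theta$ close to $1$.

(3) Take a partition $X_0,\dots,X_s$ with finite $2L$-components. Choose a point $z_Q$ in each such component $Q$ in a Borel way, and put
$$\psi_x=\sum_Q\max\{0,L-\operatorname{dist}(x,Q)\}\operatorname{Dirac}(z_Q).$$
This sum has at most $s+1$ nonzero terms and has mass at least $L$. For adjacent $x,y$ we have $\|\psi_x-\psi_y\|_1\le2(s+1)$. The normalized measures therefore differ by at most $4(s+1)/L$. Take $L$ large. ∎

## 3. Partitions of u-amenable hypergraphs

Fix a u-amenable Borel $(n,r)$-hypergraph and integers $m,\kappa\ge1$. An edge $e$ is *light in* a finite set $F\subset V$ if $|e\cap F|\le\kappa$.

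In this section, a *partition* is a Borel equivalence relation on $V$ with finite classes. We write $P(v)$ for the class of $v$ in $P$.

**Lemma 3.1.** *Let $w\ge0$ be a Borel function on incidences with $\sum_{e\ni v}w(v,e)\le1$ for all $v$. There are a partition $P$ and a Borel function $\beta$ from incidences to $[0,1]$ such that*
$$\sum_{v\in e}\beta(v,e)\le m(\kappa+1)\qquad\text{for every }e,\tag{1}$$
$$\sum_{\substack{e\ni v\\ e\text{ light in }P(v)}}w(v,e)\big(1-\beta(v,e)\big)\le\frac1m\qquad\text{for every }v.\tag{2}$$

*Proof.* Take $R$ and $\Phi$ from the definition of u-amenability, with $\eta=1/n$.

We construct Borel sets $V=V_0\supset\dots\supset V_m$ and Borel functions $1=\alpha_0\ge\dots\ge\alpha_m\ge0$ on incidences. The set $V_i$ consists of the vertices not yet placed in a class. Suppose $V_i$ and $\alpha_i$ are given, with $i<m$.

*Step 1: remove good sets.* Call a nonempty finite subset $F\subset V_i$ of one $R$-class *good* if every $v\in F$ satisfies
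$$\sum_{\substack{e\ni v\\ e\text{ light in }F}}w(v,e)\alpha_i(v,e)\le\frac1m.\tag{3}$$
By (F1), choose a Borel maximal disjoint family $\mathcal F_i$ of good sets. Put $V_{i+1}=V_i\setminus\bigcup\mathcal F_i$. Then $V_{i+1}$ contains no good set.

*Step 2: peel the remainder.* Let $O$ be an $R$-class. We claim that there is a set $Y$ of incidences, with vertices in $O\cap V_{i+1}$, such that
$$|\{v:(v,e)\in Y\}|\le\kappa\qquad\text{for every }e,\tag{4}$$
$$\sum_{e:\,(v,e)\in Y}w(v,e)\alpha_i(v,e)\ge\frac1m\qquad\text{for every }v\in O\cap V_{i+1}.\tag{5}$$

First take a finite nonempty $F\subset O\cap V_{i+1}$. It is not good, so some $v\in F$ violates (3). Put into $Y$ all incidences $(v,e)$ with $e$ light in $F$. Delete $v$ from $F$, and repeat until $F$ is empty.

This gives (5) for all vertices of the original set $F$. An edge $e$ receives an incidence only when the current value of $|e\cap F|$ is at most $\kappa$, and that value then drops by one. So (4) holds too.

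Each instance of (4) or (5) involves finitely many incidences. The claim follows by compactness.

*Step 3: average over base points.* List the incidences in $[z]_R$ as a finite or infinite sequence, in a Borel way in $z$. The sets $Y$ from Step 2 then form a nonempty compact subset of $2^{\mathbb N}$. It is defined by countably many conditions, each Borel in $z$ and each involving finitely many coordinates. Its lexicographically least member $Y_z$ is therefore Borel in $z$. Note that $Y_z$ may depend on $z$ and not only on its class.

Define
$$y_i(v,e)=\sum_{z\in[v]_R}\Phi_v(z)\,\mathbf 1[(v,e)\in Y_z]\in[0,1].$$
Averaging (5) gives
$$\sum_{e\ni v}w(v,e)\alpha_i(v,e)y_i(v,e)\ge\frac1m\qquad(v\in V_{i+1}).\tag{6}$$
For an edge $e$, fix $u\in e$. By (4),
$$\sum_{v\in e}y_i(v,e)\le\sum_z\Phi_u(z)\,|\{v:(v,e)\in Y_z\}|+\sum_{v\in e}\|\Phi_v-\Phi_u\|_1\le\kappa+1.\tag{7}$$
Put $\alpha_{i+1}=\alpha_i(1-y_i)$. This completes the recursion.

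*Step 4: conclusion.* By (6) and induction,
$$\sum_{e\ni v}w(v,e)\alpha_i(v,e)\le1-\frac im\qquad(v\in V_i).$$
At stage $i=m-1$, every singleton in $V_{m-1}$ is therefore good. Hence $V_m=\varnothing$, and $\mathcal F_0\cup\dots\cup\mathcal F_{m-1}$ is the set of classes of a partition $P$.

Let $\beta=1-\alpha_m$. Since $\beta\le\sum_{i<m}y_i$, inequality (7) gives (1). If $P(v)\in\mathcal F_i$, then (3) and $\alpha_m\le\alpha_i$ give (2). ∎

Inequality (2) controls light incidences at each vertex, but they could still be concentrated on particular edges. Reweighting removes this difficulty.

**Lemma 3.2.** *There are partitions $P_1,\dots,P_m$ such that every edge $e$ satisfies*
$$\big|\{(v,j)\in e\times[m]:\ e\text{ is light in }P_j(v)\}\big|\le n\log_2(3r)+m^2(\kappa+1).$$

*Proof.* Put $\omega_0=1$ on all incidences. Given $\omega_{j-1}$, apply Lemma 3.1 to
$$w(v,e)=\frac{\omega_{j-1}(v,e)}{\sum_{e'\ni v}\omega_{j-1}(v,e')}$$
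to obtain $P_j$ and $\beta_j$. Define
$$\ell_j(v,e)=\big(1-\beta_j(v,e)\big)\,\mathbf 1[e\text{ is light in }P_j(v)],\qquad \omega_j=2^{\ell_j}\omega_{j-1}.$$
Since $2^t\le1+t$ on $[0,1]$, inequality (2) gives
$$\sum_{e\ni v}\omega_j(v,e)\le\Big(1+\frac1m\Big)\sum_{e\ni v}\omega_{j-1}(v,e).$$
Thus $\omega_m(v,e)\le r(1+1/m)^m\le3r$. Equivalently, $\sum_j\ell_j(v,e)\le\log_2(3r)$ for every incidence.

Finally,
$$\mathbf 1[e\text{ is light in }P_j(v)]\le\ell_j(v,e)+\beta_j(v,e).$$
Sum over $v\in e$ and $j\in[m]$, and use (1). ∎

## 4. Proof of Theorem C

Put $\Lambda=\log_2(4nr)$ and $\tau=(n\Lambda)^{1/7}\ge1$. The hypothesis says that $\mathbb P[B_e]\le\exp(-30\tau^6)$.

Let $m$ be the least odd integer with $m\ge\tau^2$, and let $\kappa=\lfloor\tau^3\rfloor$. Then
$$\tau^2\le m\le3\tau^2,\qquad \tau^3\le\kappa+1\le2\tau^3.$$
Take $P_1,\dots,P_m$ from Lemma 3.2. We will construct a Borel map $\xi:V\times[m]\to\{\pm1\}$ and set
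$$h(v)=\operatorname{sign}\sum_{j=1}^m\xi(v,j).$$

**Step 1: new constraints.** Call the sets $P_j(v)\times\{j\}$ *blocks*. They are finite and partition $V\times[m]$. For each edge $e$, put
$$\tilde e=\{(v,j)\in e\times[m]:\ |e\cap P_j(v)|>\kappa\}.$$
A block that meets $\tilde e$ contains at least $\kappa+1$ of its points. Hence
$$\tilde e\text{ meets at most }\frac{mn}{\kappa+1}\le\frac{3n}{\tau}\text{ blocks}.\tag{8}$$

Let $\tilde B_e\subset\{\pm1\}^{\tilde e}$ consist of the assignments that have *some* extension to $e\times[m]$ whose pattern of majorities lies in $B_e$. It suffices to arrange that $\xi|_{\tilde e}\notin\tilde B_e$ for all $e$.

**Step 2: their probabilities.** Fix $e$. For $v\in e$, let $t_v$ be the number of $j$ with $(v,j)\notin\tilde e$. Lemma 3.2 gives
$$\sum_{v\in e}t_v\le\tau^7+m^2(\kappa+1).$$

Choose all signs on $e\times[m]$ independently and uniformly, and let $Z_v$ be the sum of the $m$ signs at $v$. Fix $\sigma\in\{\pm1\}$. If changing the $t_v$ signs outside $\tilde e$ can make the majority at $v$ equal to $\sigma$, then $\sigma Z_v>-2t_v$.

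The variable $Z_v$ is symmetric and takes odd values, each with probability at most $2^{-m}\binom m{\lfloor m/2\rfloor}\le m^{-1/2}$. So
$$\mathbb P[\sigma Z_v>-2t_v]\le\frac12+\frac{t_v}{\sqrt m}.$$
Take a union bound over the patterns in $B_e$, using independence between vertices:
$$\mathbb P[\tilde B_e]\le|B_e|\prod_{v\in e}\Big(\frac12+\frac{t_v}{\sqrt m}\Big)\le\mathbb P[B_e]\exp\Big(\frac2{\sqrt m}\sum_{v\in e}t_v\Big).$$
The exponent is at most
$$2\tau^6+2m^{3/2}(\kappa+1)\le(2+12\sqrt3)\tau^6\le23\tau^6.$$
Therefore
$$\mathbb P[\tilde B_e]\le\exp(-7\tau^6).\tag{9}$$

**Step 3: conditional probabilities.** This step follows the method of [BW]. Join two distinct blocks if some $\tilde e$ meets both. This is a locally finite Borel graph, so by (F2) it has a Borel proper coloring by $\mathbb N$. We define $\xi$ on one color class at a time.

At any moment, let $p_e$ be the probability of $\tilde B_e$ given the signs assigned so far. Let $Q$ be a block of the next color, and assign its signs at random. For each of the finitely many $e$ with $\tilde e\cap Q\ne\varnothing$, the new conditional probability $p'_e$ has mean $p_e$. By Markov's inequality, the event
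$$p'_e>4nr\,p_e$$
has probability at most $1/(4nr)$. (It is empty if $p_e=0$.)

This event depends only on the signs in $\tilde e\cap Q$. Since $e$ meets at most $nr$ edges, itself included, (F3) gives an assignment on $Q$ that avoids all these events. Choose the lexicographically first one, using a fixed Borel linear order on $V\times[m]$.

Do this simultaneously for all blocks of the current color. There is no interference, because each $\tilde e$ meets at most one of them.

The resulting map $\xi$ is Borel. By (8) and (9), the final value of $p_e$ is at most
$$\exp(-7\tau^6)\,(4nr)^{3n/\tau}=\exp(-7\tau^6)\,2^{3\tau^6}<1.$$
Once all of $\tilde e$ is assigned, $p_e$ is $0$ or $1$. Hence it is $0$, and Theorem C follows. ∎

**Corollary 4.1 (Borel discrepancy).** *Let $(V,E)$ be a u-amenable Borel $(n,r)$-hypergraph, and let $\sigma$ be a Borel $\{\pm1\}$-valued function on its incidences. There is a Borel $h:V\to\{\pm1\}$ with*
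$$\Big|\sum_{v\in e}\sigma(v,e)h(v)\Big|\le8n^{13/14}\big(\log_2(4nr)\big)^{3/7}\qquad\text{for every }e.$$

*Proof.* The right side equals $8\sqrt n\,\tau^3$. By Hoeffding's inequality, random signs violate the bound at a given edge with probability at most $2\exp(-32\tau^6)\le\exp(-30\tau^6)$. Apply Theorem C. ∎

## 5. Proof of Theorem A

### 5.1. Making all correlations small

**Proposition 5.1.** *Let $S\subset\Gamma$ be finite and nonempty, let $q\ge1$, and put $I=S\times[q]$ and $k=|I|$. Let $N$ be normal in $\Gamma$, and let $D\subset N$ have finite size $n\ge1$. Suppose the Borel action $\Gamma\curvearrowright X$ is $(S,D)$-free and u-amenable along $N$.*

*Then there is a Borel $h:X\times[q]\to\{\pm1\}$ such that, for all $x\in X$ and all nonempty $J\subset I$,*
$$\Big|\frac1n\sum_{\delta\in D}\prod_{(s,j)\in J}h(s\delta x,j)\Big|\le8k^3n^{-1/14}\big(\log_2(k2^{k+2}n^2)\big)^{3/7}.\tag{10}$$

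*Proof.* Let $V=X\times[q]$. For $i=(s,j)\in I$, put $v_i(x)=(sx,j)$. Each map $v_i$ is injective. For fixed $x$, the points $v_i(x)$ are distinct by $S$-freeness.

Join $v_i(x)$ to $v_{i'}(x)$ whenever $i\ne i'$. This graph has degrees at most $k(k-1)$, so (F2) gives a Borel proper coloring of $V$ by $[k^2]$. We define $h$ on the color classes in increasing order.

Suppose $h$ is defined on the colors below $t$. For $x\in X$ and $i\in J\subset I$, let $D_t(x,J,i)$ be the set of $\delta\in D$ such that

- $v_i(\delta x)$ has color $t$, and
- $v_{i'}(\delta x)$ has color below $t$ for every $i'\in J\setminus\{i\}$.

For each triple $(x,J,i)$ for which this set is nonempty, form an edge
$$e=\{v_i(\delta x):\ \delta\in D_t(x,J,i)\}$$
with signs
$$\sigma\big(v_i(\delta x),e\big)=\prod_{i'\in J\setminus\{i\}}h\big(v_{i'}(\delta x)\big).$$
Distinct $\delta$ give distinct vertices by $D$-freeness, so the signs are well defined.

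Each edge has at most $n$ vertices. A vertex, together with $J$, $i$ and $\delta$, determines $x$. So each vertex lies in at most $r=k2^kn$ edges.

This hypergraph is u-amenable. Indeed, two vertices of one edge have the form $(y,j)$ and $(\gamma y,j)$, where $\gamma$ belongs to the finite set
$$T=\{s\delta'\delta^{-1}s^{-1}:\ s\in S,\ \delta,\delta'\in D\}.$$
Normality gives $T\subset N$. So we can use the orbit relation and the measures $\Phi_y$ on each copy $X\times\{j\}$.

Apply Corollary 4.1, and use the resulting function to define $h$ on the vertices of color $t$. Then
$$\Big|\sum_{\delta\in D_t(x,J,i)}\ \prod_{i'\in J}h\big(v_{i'}(\delta x)\big)\Big|\le8n^{13/14}\big(\log_2(4nr)\big)^{3/7}.$$
Later stages do not change these sums. For fixed $x$ and $J$, the at most $k^3$ sets $D_t(x,J,i)$, with $t\in[k^2]$ and $i\in J$, partition $D$. Summing gives (10). ∎

### 5.2. From correlations to targets

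Fix a target $(K,f,U)$. The map $f$ is a limit in measure of maps that depend on finitely many binary digits of finitely many coordinates. To see this, round $f$ to a finite net in $K$ and approximate its level sets by finite unions of cylinders.

Since $\lambda$ is invariant, the corresponding coding maps also converge in measure, so their laws converge weakly. Choose such an approximation $f'$ with $(\pi_{f'})_*\lambda\in U$.

Write digits as signs. Then there are $q\ge1$, a finite $S_0\subset\Gamma$ and a map $\varphi:A^{S_0}\to K$, where $A=\{\pm1\}^q$, such that $f'$ is obtained by applying $\varphi$ to the first $q$ digits of the coordinates in $S_0$. Define the continuous map
$$\Psi:A^\Gamma\to K^\Gamma,\qquad\Psi(c)(\gamma)=\varphi\big((\gamma\cdot c)|_{S_0}\big).$$
If $u$ is the uniform product measure on $A^\Gamma$, then $\Psi_*u=(\pi_{f'})_*\lambda\in U$.

For finite $J\subset\Gamma\times[q]$, put $\chi_J(c)=\prod_{(s,j)\in J}c(s)_j$. These functions span a dense subspace of $C(A^\Gamma)$, and $\int\chi_J\,du=0$ for $J\neq\varnothing$. Hence there are a finite nonempty $S\subset\Gamma$ and $\varepsilon>0$ such that every $\nu\in\operatorname{Prob}(A^\Gamma)$ satisfies
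$$\Big|\int\chi_J\,d\nu\Big|\le\varepsilon\ \text{ for all nonempty }J\subset S\times[q]\quad\Longrightarrow\quad\Psi_*\nu\in U.\tag{11}$$
Choose $C\ge1$ so that the right side of (10) is at most $\varepsilon$ for all $n\ge C$.

Given $N$, $D$ and an action as in Theorem A, take $h$ from Proposition 5.1 and regard it as a map $X\to A$. By (10), the measure $\nu=\mathbb M_D\pi_h(x)$ satisfies the hypothesis of (11) for every $x$.

Put $g(x)=\varphi(\pi_h(x)|_{S_0})$. Then $\pi_g=\Psi\circ\pi_h$, so
$$\mathbb M_D\pi_g(x)=\Psi_*\big(\mathbb M_D\pi_h(x)\big)\in U\qquad\text{for all }x\in X.$$
This proves the Borel assertion.

### 5.3. Continuity

Now let $N$ be amenable, and let the action be free and continuous on a compact metrizable zero-dimensional space $X$. We show that all the choices above can be made locally constant.

Vertices and edges are points of $X\times(\text{a finite set})$. The vertices of an edge over $x$ lie over $SDx$. By freeness, a configuration lying over $Tx$, for a fixed finite $T$, has a unique description in group coordinates relative to $x$. "Locally constant" refers to this description as a function of $x$.

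For every finite $T\subset\Gamma$ there is a locally constant map $c_T:X\to\mathbb N$, with finite range, such that $c_T(\gamma x)\ne c_T(x)$ for all $x$ and all $\gamma\in T\setminus\{1\}$. Indeed, $X$ has a finite clopen partition in which each part is disjoint from its translates by $T\setminus\{1\}$.

Choices occur in four places.

1. *The coloring in Proposition 5.1.* For a large enough $T$, color the vertices $(x,j)$ greedily, in the order of the finitely many values of $(c_T(x),j)$.

2. *The sets $Y_z$ in Lemma 3.1.* Use the measures from Lemma 2.1(1), so that $\Phi_v$ is uniform on $Wv$ for a fixed finite $W$. Here $\Gamma$ acts on the first coordinate of $V$. To obtain (6), it suffices that $Y_z$ satisfy (5) for $v\in W^{-1}z\cap V_{i+1}$, and (7) uses only (4). So we only peel the finite set $W^{-1}z\cap V_{i+1}$, breaking ties by a fixed order on $W^{-1}$. Accordingly, we add to the definition of a good set the requirement that it lie in some $W^{-1}z$. Singletons meet this requirement, so Step 4 is unchanged.

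3. *The maximal families in Lemma 3.1.* Good sets now have the form $W'z$, with $\varnothing\ne W'\subset W^{-1}$ and $z=(x,j)$. Process the finitely many types $(W',j,c_{WW^{-1}}(x))$ in order. At each step, add all good sets of that type that avoid the sets already chosen. Sets of one type with different base points $z$ are disjoint, so the result is a maximal disjoint family. Record the shape $W'$ and base point $z$ of each chosen set.

4. *Step 3 of Section 4.* Blocks now have finitely many shapes and recorded base points. Color a block by its partition index, its shape, and the pair $(c_T(x),j)$, where $(x,j)$ is its base point. For a large enough finite $T$, this is a proper coloring with finitely many colors. On each block, choose the first admissible assignment in coordinates relative to the base point.

The whole construction now has finitely many steps. Each step computes its output at $x$ from locally constant data on $Tx$, for some fixed finite $T$. Hence $h$ and $g$ are locally constant. This completes the proof of Theorem A. ∎

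## 6. Proof of Theorem B

A *letter* is a basis element of $\mathbb F$ or its inverse. Consider the Cayley tree with edges $\{p,cp\}$, where $p\in\mathbb F$ and $c$ is a letter.

Let $H(c,p)$ be the half-tree containing $cp$ that is obtained by deleting the edge $\{p,cp\}$. The *depth* of a vertex of $H(c,p)$ is its distance from $cp$. Right multiplication acts by tree automorphisms, and
$$H(c,p)\gamma=H(c,p\gamma),\qquad\mathbb F=H(a,1)\sqcup H(a^{-1},a).$$

### 6.1. Attaching disjoint half-trees to a finite set

**Lemma 6.1.** *Let $c\in\{a,a^{-1}\}$, let $M\ge1$, and let $D\subset\mathbb F$ be finite. There are $i,j\in[M]$ and $D'\subset D$, with $|D'|\ge(1-2/M)|D|$, such that the half-trees*
$$H(c,\,b^icb^j\delta),\qquad\delta\in D',$$
*are pairwise disjoint.*

*Proof.* Contract all edges of the Cayley tree other than the edges $\{p,ap\}$. The result is a tree. Root it anywhere, and write $\bar p$ for the image of $p$.

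For $\delta\in D$, the edges from $b^j\delta$ to $cb^j\delta$, with $j\in[M]$, are distinct edges at $\bar\delta$. At most one of them leads toward the root. So we can fix $j$ such that this edge leads away from the root for all $\delta$ in a set $D_1\subset D$ with $|D_1|\ge(1-1/M)|D|$.

For $\delta\in D_1$, put $p_\delta=cb^j\delta$ and call $\bar p_\delta$ *marked*. The edge from $b^j\delta$ to $p_\delta$ is the edge entering $\bar p_\delta$ from its parent. Different $\delta$ give different directed edges, so they give different marked vertices.

For $i\in[M]$, the edges from $b^ip_\delta$ to $cb^ip_\delta$ are distinct edges at $\bar p_\delta$. None is its parent edge, since $b^ip_\delta\ne p_\delta$. Thus the half-trees $H(c,b^ip_\delta)$ are the preimages of the subtrees rooted at $M$ distinct children of $\bar p_\delta$.

Call $(i,\delta)$ *blocked* if the corresponding subtree contains a marked vertex. To each blocked pair assign a marked vertex of that subtree closest to the root. The assigned vertex determines the pair: its nearest marked proper ancestor is $\bar p_\delta$, and the path from that ancestor determines $i$. So there are at most $|D_1|$ blocked pairs.

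Choose $i$ occurring in at most $|D_1|/M$ blocked pairs. Let $D'$ consist of the $\delta\in D_1$ for which $(i,\delta)$ is not blocked. Then $|D'|\ge(1-2/M)|D|$.

The subtrees belonging to distinct elements of $D'$ hang from distinct marked vertices. If two of them met, one would properly contain the other. It would then contain the marked vertex from which the other hangs, and so it would be blocked. ∎

### 6.2. Non-free points

Let $Z=\mathbb N^{\mathbb F}\setminus X$ be the set of points with nontrivial stabilizer.

**Lemma 6.2.** *There is a Borel map $\ell$ from $Z$ to the letters such that, with $\theta(x)=\ell(x)\cdot x$, every $x\in Z$ satisfies:*

1. *$\ell(\theta x)\ne\ell(x)^{-1}$;*
2. *the set $\{\theta^tx:t\ge0\}$ is finite.*

*Proof.* Call a finite nonempty subset $Q$ of an orbit in $Z$ a *loop* if $\ell$ can be defined on $Q$ so that $\theta(Q)\subset Q$ and property 1 holds on $Q$.

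Every orbit in $Z$ contains a loop. Take a shortest nontrivial reduced word $c_k\cdots c_1$ that fixes some point $x$ of the orbit. By minimality, the points $c_t\cdots c_1x$, for $0\le t<k$, are distinct, and $c_1\ne c_k^{-1}$. These points form a loop.

By (F1), take a Borel maximal disjoint family of loops, and choose a suitable $\ell$ on each in a Borel way. Their union $Q^*$ meets every orbit in $Z$.

Let $\rho(x)$ be the least length of a word taking $x$ into $Q^*$. For $x\notin Q^*$, let $\ell(x)$ be the first letter, in a fixed enumeration, that decreases $\rho$. For such $x$ we have $\rho(\theta^2x)<\rho(x)$. Thus $\theta^2x\ne x$, which gives property 1. Every forward orbit enters a loop and stays there, which gives property 2. ∎

### 6.3. The game

**Lemma 6.3.** *Let $g:X\to\{0,1\}$ be Borel. There are $(c,v)\in\{(a,1),(a^{-1},a)\}$ and $\iota\in\{0,1\}$ with the following property. Whenever $H(c,p_1),\dots,H(c,p_k)$ are pairwise disjoint, some $y\in X$ satisfies*
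$$g(v^{-1}p_i\cdot y)=\iota\qquad\text{for all }i\in[k].$$

*Proof.* Two players build $x\in\mathbb N^{\mathbb F}$. Player I owns $H(a,1)$, and Player II owns $H(a^{-1},a)$. In round $t=0,1,\dots$, first I and then II labels the vertices of depth $t$ in their own half-tree.

If $x\in X$, Player I wins exactly when $g(x)=1$. If $x\in Z$, Player I wins exactly when $\ell(x)\ne a$.

By (F4), one player has a winning strategy. Let $H(c,v)$ be that player's half-tree. Put $\iota=1$ if the player is I, and $\iota=0$ otherwise. Every outcome $x$ consistent with the strategy satisfies
$$x\in X\ \Rightarrow\ g(x)=\iota,\qquad\qquad x\in Z\ \Rightarrow\ \ell(v\cdot x)\ne c.\tag{12}$$
For Player II, the second implication holds because $\ell(x)=a$ forces $\ell(a\cdot x)\ne a^{-1}$, by Lemma 6.2.

We may assume $k\ge1$. Put
$$H_i=H(c,p_i),\qquad\gamma_i=v^{-1}p_i,\qquad L=\mathbb F\setminus\bigcup_iH_i.$$
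Then $H_i=H(c,v)\gamma_i$.

Each $p_i$ lies in $L$. Otherwise $p_i\in H_j$ for some $j\ne i$. Since $cp_i\in H_i$, the edge $\{p_i,cp_i\}$ would be the unique edge leaving $H_j$. This gives $p_i=cp_j$ and $cp_i=p_j$, so $c^2=1$, which is false.

*Construction of $y$.* Label $L$ injectively by natural numbers. We label the depth-$t$ vertices of all the $H_i$ by recursion on $t$, so that each $\gamma_i\cdot y$ is an outcome consistent with the winning strategy.

Recall that $(\gamma_i\cdot y)(\delta)=y(\delta\gamma_i)$. In the $i$th game, the strategy therefore labels $H_i$. To make its move in round $t$, it needs at most the labels of the vertices outside $H_i$ within distance $t$ of $p_i$. Since $p_i\in L$, each such vertex lies in $L$ or has depth less than $t$ in some $H_j$. These labels are already defined, so the recursion is valid.

*The point $y$ is free.* Suppose $y\in Z$. Define
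$$q_0=p_1,\qquad q_{t+1}=\ell(q_t\cdot y)\,q_t.$$
Then $q_t\cdot y=\theta^t(q_0\cdot y)$. By property 1 of Lemma 6.2, the path $(q_t)$ never backtracks, so its vertices are distinct. By property 2, the labels $y(q_t)=(q_t\cdot y)(1)$ take only finitely many values.

Since $y$ is injective on $L$, the path must leave $L$. At its first exit, $q_t=p_i$ and $\ell(p_i\cdot y)=c$ for some $i$. This contradicts (12) for $x=\gamma_i\cdot y\in Z$, because $v\cdot x=p_i\cdot y$.

Hence $y\in X$, and (12) gives $g(\gamma_i\cdot y)=\iota$ for all $i$. ∎

*Proof of Theorem B.* Take $(c,v)$ and $\iota$ from Lemma 6.3. Given $M$ and $D$, take $i$, $j$ and $D'$ from Lemma 6.1. Apply Lemma 6.3 to the points $b^icb^j\delta$, for $\delta\in D'$. With $s=v^{-1}b^icb^j\in S_M$, we obtain $y\in X$ such that $g(s\delta y)=\iota$ for every $\delta\in D'$. ∎

## 7. Proof of the Corollary

The positive statements follow from Theorem A and Lemma 2.1(1). For Problem 8.3, take any sufficiently large finite subset $D$ of the infinite amenable normal subgroup.

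For the negative statements, let $\mathbb F\le\Gamma$ be a nonabelian free subgroup, and let $X$ be as in Theorem B. Form the induced $\Gamma$-space
$$X'=(\Gamma\times X)/\!\sim,\qquad(\gamma\gamma',x)\sim(\gamma,\gamma'x)\quad(\gamma'\in\mathbb F).$$
Choosing coset representatives identifies $X'$ with the standard Borel space $(\Gamma/\mathbb F)\times X$. The action of $\Gamma$ on $X'$ is free and Borel, and $X'$ contains $X$ as an $\mathbb F$-invariant Borel subset.

Let $K=\{0,1\}$, and let $f(\omega)=1$ exactly when $\omega(1)\ge1/2$. The set
$$U=\Big\{\nu\in\operatorname{Prob}(K^\Gamma):\ \tfrac14<\nu\{c:c(s)=1\}<\tfrac34\ \text{ for all }s\in S_{10}\Big\}$$
is an open neighborhood of $(\pi_f)_*\lambda$.

Let $D\subset\mathbb F$ be finite and nonempty, and let $g:X'\to K$ be Borel. Apply Theorem B to $g|_X$ with $M=10$. It gives $s\in S_{10}$, $y\in X$ and $\iota$ such that
$$\mathbb M_D\pi_g(y)\{c:c(s)=\iota\}=\frac{|\{\delta\in D:g(s\delta y)=\iota\}|}{|D|}\ge\frac45.$$
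So $\mathbb M_D\pi_g(y)\notin U$.

When $\Gamma=\mathbb F$, this rules out every $D$ and answers Problem 8.3 negatively. In general it rules out arbitrarily large sets $D$. Finally, by the Tits alternative, a countable linear group is either amenable or contains a nonabelian free group. ∎
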